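\documentclass[12pt,twoside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{remark}[equation]{Remark}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
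\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irrep}{\operatorname{Irrep}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title{Traces on parabolic $\cW$-algebras and affine Grassmannian slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Etingof and Schedler identified the Poisson traces on a centrally reduced classical $\cW$-algebra with the top cohomology of a Springer fiber. We replace the nilpotent cone by any invariant conical subscheme and describe the traces by harmonic polynomials. As a consequence, we prove the Etingof--Schedler conjecture, and Proudfoot's graded refinement of it, for all parabolic Slodowy varieties of type $A$. An example in $\mathfrak{sp}_6$ shows that this does not extend to all parabolic subgroups. We also reduce the Etingof--Schedler conjecture, in the presence of a torus action, to a numerical form of Hikita's conjecture. This proves it for every affine Grassmannian slice of type $ADE$ that has a symplectic resolution.
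\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to extend the computation of traces on finite $\cW$-algebras by Etingof and Schedler \cite{ES2} to parabolic $\cW$-algebras and to slices in affine Grassmannians. The expected answer is the top cohomology of a symplectic resolution. We show that the number of additional traces is bounded by the failure of a torus-fixed subscheme to deform flatly. For $\cW$-algebras, the proof combines the theorem of Hotta and Kashiwara with Dunkl operators, which also determine the grading. For general resolutions, it uses traces twisted by the exponential of a moment map.

\subsection{Definition of parabolic $\cW$-algebras}
Let $\g$ be a complex simple Lie algebra, identified with $\g^*$, with adjoint group $G$, Cartan subalgebra $\h$, Weyl group $W$ and nilpotent cone $\cN$. For $e\in\cN$, let $S_e$ be the Slodowy slice at $e$. The classical $\cW$-algebra is $\cO(S_e)$. It carries the Kazhdan grading, in which the bracket has degree $-2$. For a closed subscheme $Z\subseteq\cN$ stable under $G$ and dilations, put
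\[
\cW_e(Z):=\cO(Z\cap S_e).
\]
All intersections and fixed loci are scheme-theoretic. The algebra studied in \cite{ES2} is $\cW_e(\cN)$.

Let $P\subseteq G$ be a parabolic subgroup with Levi subgroup $L$, and let $\rho_P:T^*(G/P)\to\overline{\bbO}_P$ be the moment map onto the Richardson orbit closure. Call $P$ \emph{normal} if $\rho_P$ is birational and $\overline{\bbO}_P$ is normal. Borel subgroups are normal, as are all parabolic subgroups in type $A$ \cite{KP1}. For normal $P$ and $e\in\overline{\bbO}_P$, the \emph{parabolic Slodowy variety} $X_{P,e}:=\overline{\bbO}_P\cap S_e$ has the conical symplectic resolution $\rho_P^{-1}(S_e)$, which retracts onto $\rho_P^{-1}(e)$. We call $\cO(X_{P,e})$ a parabolic $\cW$-algebra, and set
\begin{equation}
\kappa_P:=\dim\cO(\overline{\bbO}_P\cap\h)-|W/W_L|.
\end{equation}
Then $\kappa_P=0$ for Borel subgroups by Chevalley's theorem, and for all $P$ in type $A$ by De Concini and Procesi \cite{DP}. See \cite{HKM} for the ring $\cO(\overline{\bbO}_P\cap\h)$ in other types.

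\subsection{The Springer correspondence}
Let $B$ be a Borel subgroup, and write $\Omega$ for the right $D$-module of volume forms. Then $\rho_{B*}\Omega\cong\bigoplus_{\chi\in\Irrep(W)}\cM_\chi\otimes V_\chi$. Here $\cM_\chi$ is the minimal extension of an irreducible equivariant local system $\psi_\chi$ on a nilpotent orbit $\bbO_\chi$. We normalize the correspondence so that the zero orbit corresponds to $\sgn$. Let $\Irrep_e(W)$ be the set of $\chi$ with $e\in\bbO_\chi$. For such $\chi$, we view $\psi_\chi$ as a representation of $\pi_0(\Stab_G(e))$.

\subsection{Earlier work}
Write $\HP_0(X):=\cO(X)/\{\cO(X),\cO(X)\}$. The $D$-module $M(X)$ and the Poisson-de Rham homology $\HP^{DR}_*(X)$ are recalled in \S\ref{recall}. Resolutions are always projective.

\begin{conjecture}[{\cite[Conjecture 1.3.1]{ES3}}]\label{conj}
For a symplectic resolution $\rho:Y\to X$ of an affine variety,

(a) $\HP_0(X)\cong H^{\dim X}(Y)$;\quad (b) $\HP^{DR}_i(X)\cong H^{\dim X-i}(Y)$;\quad (c) $M(X)\cong\rho_*\Omega_Y$.
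\end{conjecture}

Part (c) implies the others. The conjecture is known for $X_{B,e}$ \cite{ES2}, for symmetric powers of symplectic surfaces and of Kleinian singularities (see \cite{ES3,ES4}), and for hypertoric varieties \cite{Pr,PS}. Tsvelikhovskiy \cite[Remark 2.15]{Ts} observed that it fails for quiver varieties of bouquet quivers. The problem is therefore to decide where it holds.

Proudfoot \cite[Conjecture 3.4]{Pr} conjectured that the graded space $\HP_0(X)$ is the intersection cohomology of the symplectic dual of $X$. Bellamy and Schedler \cite{BS} computed the grading for $X_{B,e}$, and so proved this for Borel subgroups in type $A$. For the other parabolic subgroups in type $A$, Proudfoot and Schedler \cite{PS} gave a formula conditional on Proudfoot's conjecture.

\subsection{The main results}
Let $\Delta$ be the product of the positive roots, and $\cH\subset\cO(\h)$ the space of harmonic polynomials. Fix a regular point $x_0\in\h$. For $p\in\cH$, let $u_p$ be the germ at $x_0$ of the $\g$-invariant holomorphic function on $\g$ whose restriction to $\h$ is $p/\Delta$. Each $Q\in\cO(\g)$ defines a constant coefficient operator $Q(\partial)$. Set
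\[
\cH_Z:=\{p\in\cH:\ Q(\partial)u_p=0\text{ for all }Q\in I(Z)\}.
\]
This is a graded $W$-submodule of $\cH$.

\begin{theorem}\label{zthm}
(i) $M(Z)\cong\bigoplus_\chi\cM_\chi\otimes\Hom_W(V_\chi,\cH_Z)^*$.

(ii) As representations of $\pi_0(\Stab_G(e))$,
\[
\HP_0(Z\cap S_e)\cong\bigoplus_{\chi\in\Irrep_e(W)}\psi_\chi\otimes\Hom_W(V_\chi,\cH_Z)^*.
\]
A copy of $V_\chi$ in degree $m$ contributes in Kazhdan degree $2(m-\dim\rho_B^{-1}(e))$.

(iii) $\dim\cH_Z\le\dim\cO(Z\cap\h)$.
\end{theorem}

For $Z=\cN$, the space $\cH_Z=\cH$ is the regular representation, and (ii) is the main theorem of \cite{ES2} with the grading of \cite{BS}.

\begin{theorem}\label{parthm}
Let $P$ be normal. There are integers $k_\chi\geq0$ with
\[
M(\overline{\bbO}_P)\cong\rho_{P*}\Omega\oplus\bigoplus_\chi\cM_\chi^{\oplus k_\chi},\qquad\sum_\chi k_\chi\dim V_\chi\le\kappa_P.
\]
Consequently, for $e\in\overline{\bbO}_P$ we have, as representations of $\pi_0(\Stab_G(e))$,
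\[
\HP_0(X_{P,e})\cong H^{\dim X_{P,e}}(\rho_P^{-1}(e))\oplus\bigoplus_{\chi\in\Irrep_e(W)}\psi_\chi^{\oplus k_\chi}.
\]
If $\kappa_P=0$, then all parts of Conjecture \ref{conj} hold for every $X_{P,e}$. In particular, they hold for all parabolic Slodowy varieties of type $A$.
\end{theorem}

In type $A$ we can also find the grading. For partitions $\mu\le\lambda$ of $n$, let $X_{\lambda\mu}:=\overline{\bbO}_\lambda\cap S_e$, where $e$ has Jordan type $\mu$. Its symplectic dual is $X_{\mu^t\lambda^t}$. Write $n(\lambda)=\sum_i(i-1)\lambda_i$, and let $K_{\lambda\mu}(q)$ be the Kostka polynomial.

\begin{theorem}\label{grthm}
Proudfoot's conjecture holds for every $X_{\lambda\mu}$:
\[
\sum_j q^j\dim\HP_0(X_{\lambda\mu})_{2j}=q^{n(\lambda^t)-n(\mu^t)}K_{\mu^t\lambda^t}(q^{-1})=\sum_jq^j\dim IH^{2j}(X_{\mu^t\lambda^t}).
\]
\end{theorem}

Thus the formula of \cite{PS} for the bigraded Poisson-de Rham homology of $X_{\lambda\mu}$ holds unconditionally. One would like to drop the hypothesis $\kappa_P=0$ in Theorem \ref{parthm}. This is impossible, and the bound can be attained with $\kappa_P>0$.

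\begin{proposition}\label{spprop}
Let $\g=\mathfrak{sp}_6$, let $P$ be the stabilizer of an isotropic plane, and let $e$ be a minimal nilpotent element. Then $P$ is normal, $\kappa_P=1$, and
\[
\HP_0(X_{P,e})=\CC,\qquad H^{\dim X_{P,e}}(\rho_P^{-1}(e))=0.
\]
Conjecture \ref{conj}(a) holds at every other orbit in $\overline{\bbO}_P$.
\end{proposition}

The cause is the same as in \cite{Ts}: the fiber over a one-point leaf is too small.

\subsection{Resolutions with a torus action}
Let $\rho:Y\to X$ be a conical symplectic resolution with vertex $0$. Say that $X$ \emph{satisfies (a) at} $y\in X$ if the formal slice $X_y$ to the symplectic leaf through $y$ has $\dim\HP_0(X_y)=\dim H^{\dim X_y}(\rho^{-1}(y))$.

\begin{theorem}\label{fixthm}
Suppose that $\bS=\CC^*$ acts on $Y$ by a Hamiltonian action which commutes with the conical action and has finitely many fixed points. Suppose that $X$ satisfies (a) at every $y\ne0$. Then
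\[
M(X)\cong\rho_*\Omega_Y\oplus\delta_0^{\oplus k},\qquad 0\le k\le\dim\cO(X^{\bS})-|Y^{\bS}|.
\]
\end{theorem}

The equality $\dim\cO(X^\bS)=|Y^\bS|$ is the numerical form of Hikita's conjecture \cite{Hi}. So this form, for $X$ and all its slices, implies Conjecture \ref{conj}.

For dominant coweights $\mu\le\lambda$ of $G$, let $\Gr^{\bar\lambda}_\mu$ be the slice to $\Gr^\mu$ in the affine Schubert variety $\overline{\Gr}{}^\lambda$, with the Poisson structure of \cite{KWWY}. Write $\lambda=\lambda_1+\dots+\lambda_r$ as a sum of fundamental coweights. Let $V(\nu)$ denote the irreducible representation of the dual group $G^\vee$ with highest weight $\nu$.

\begin{theorem}\label{affthm}
Let $G$ be simply laced, and suppose that $\Gr^{\bar\lambda}_\mu$ has a symplectic resolution (for instance, that all $\lambda_i$ are minuscule). Then all parts of Conjecture \ref{conj} hold for its convolution resolution, and
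\[
\HP_0(\Gr^{\bar\lambda}_\mu)\cong\Hom_{G^\vee}\bigl(V(\mu),V(\lambda_1)\otimes\dots\otimes V(\lambda_r)\bigr).
\]
\end{theorem}

The next statement, and nothing else in this paper, depends on the recent preprint \cite{OAI}.

\begin{corollary}\label{cyccor}
Assume the equivariant Hikita theorem of \cite{OAI}, stated in \S\ref{affsec}. Then Conjecture \ref{conj} holds for the Coulomb branches of framed quiver gauge theories of affine type $A$ with dominant weight. By \cite{NT} these are Nakajima quiver varieties of affine type $A$; they include the Uhlenbeck spaces with their Gieseker resolutions.
\end{corollary}

\subsection{Quantizations}
A conical symplectic resolution gives Poisson deformations $X_\eta$ of $X$ and filtered quantizations $A_\eta$ of $\cO(X)$, indexed by $\eta\in H^2(Y,\CC)$ \cite[\S\S2--3]{BPW}. For $X_{P,e}$, the $A_\eta$ include the quantum parabolic $\cW$-algebras.

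\begin{corollary}\label{qcor}
Let $X$ be $X_{P,e}$ with $P$ normal and $\kappa_P=0$, or a slice as in Theorem \ref{affthm}. Put $b=\dim H^{\dim X}(Y)$. For every $\eta$, both $\HP_0(X_\eta)$ and $\HH_0(A_\eta)$ have dimension $b$, and $\gr\HH_0(A_\eta)\cong\HP_0(X)$. Hence $A_\eta$ has at most $b$ irreducible finite-dimensional representations.
\end{corollary}

\begin{remark}
We do not determine the $k_\chi$ in general when $\kappa_P>0$, nor the grading in Theorem \ref{affthm} for types $D$ and $E$. Our results also leave Conjecture \ref{conj} open for general quiver varieties of types $D$ and $E$.
\end{remark}

\section{The $D$-module of \cite{ES1}}\label{recall}
Let $X$ be an affine Poisson scheme, closed in a vector space $V$. Then $M(X)$ is $D(V)$ modulo the right ideal generated by $I(X)$ and by the vector fields that restrict to Hamiltonian ones on $X$. The homology of its pushforward to a point is $\HP^{DR}_*(X)$, and $\HP_0^{DR}=\HP_0$. We use three facts from \cite{ES1}.
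\begin{enumerate}
\item If $X$ is smooth and symplectic, then $M(X)=\Omega_X$.
\item $\Hom(M(X),\delta_x)$ is the space of Poisson traces that kill a power of the maximal ideal of $x$. If $X$ is a cone with vertex $x$ and $\dim\HP_0(X)<\infty$, this is all of $\HP_0(X)^*$.
\item $M$ is compatible with products and completions. So its restriction to a transversal slice to a leaf is $M$ of the slice. In particular, as in \cite[\S3]{ES2}, $M(Z\cap S_e)$ is the restriction of $M(Z)$ to $S_e$, equivariantly for the reductive centralizer of $e$.
\end{enumerate}

\section{Proof of Theorem \ref{zthm}}
The Hamiltonian vector fields on $\g$ generate the same right ideal of $D(\g)$ as the adjoint vector fields $\operatorname{ad}\g$ \cite[\S4.1]{BS}. Apply the Fourier transform, that is, the anti-automorphism of $D(\g)$ exchanging $\langle a,-\rangle$ and $\partial_a$. It turns $M(Z)$ into the left module
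\[
F(Z):=D(\g)\big/\bigl(D(\g)\operatorname{ad}\g+D(\g)I(Z)(\partial)\bigr),
\]
which is a quotient of $F(\cN)$.

\begin{theorem}[{\cite[\S\S5--6]{HK}; see also \cite[\S4.2]{BS}}]\label{hk}
The module $M(\cN)$ is a direct sum of copies of the $\cM_\chi$. The Fourier transform of $\cM_\chi$ is the minimal extension of the local system on the regular semisimple locus with monodromy $V_\chi\otimes\sgn$. The holomorphic solutions of $F(\cN)$ near $x_0$ are the $u_p$, $p\in\cH$.
\end{theorem}

It follows that $F(Z)$ is also a direct sum of these minimal extensions. It is therefore determined by its solutions near $x_0$ together with their monodromy. The solutions are the $u_p$ with $p\in\cH_Z$. Since $\Delta$ is skew-invariant, their monodromy representation is $\cH_Z\otimes\sgn$. Thus
\begin{equation}\label{mult}
\Hom(M(Z),\cM_\chi)\cong\Hom_W(V_\chi,\cH_Z),
\end{equation}
compatibly with inclusions of subschemes. This proves (i).

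The restriction of $\cM_\chi$ to $S_e$ is again a minimal extension. It has no nonzero map to $\delta_e$ unless $e\in\bbO_\chi$, in which case it equals $\delta_e\otimes\psi_\chi$. Facts (2) and (3) of \S\ref{recall} now give the isomorphism in (ii).

The Kazhdan action is the product of squared dilation and a cocharacter of $G$, and our modules are $G$-equivariant. So on the summand indexed by $\chi$, the Kazhdan degree is an affine function of the polynomial degree in \eqref{mult}, and this function does not depend on $Z$. For $Z=\cN$ it is $m\mapsto 2(m-\dim\rho_B^{-1}(e))$, by \cite[\S2]{BS}. This completes (ii).

For (iii), filter $F(Z)$ by order. Then $\gr F(Z)$ is a quotient of $\cO(\g\times\g)$ by the symbols $\langle[a,x],y\rangle$, $a\in\g$, and $Q(y)$, $Q\in I(Z)$. At $x=x_0$, the first symbols cut out the subspace $y\in\h$. Hence the fiber of $F(Z)$ at $x_0$ has dimension at most $\dim\cO(Z\cap\h)$. This fiber is dual to the solution space $\cH_Z$. \qed

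\section{Proof of Theorem \ref{parthm}}\label{parsec}
We construct elements of $\cH_{\overline{\bbO}_P}$ as limits of solutions attached to semisimple orbits. Dunkl operators control the limit.

\subsection{Dunkl systems}
For $y\in\h$, let
\[
T_y:=\partial_y+\sum_{\alpha>0}\frac{\alpha(y)}{\alpha}(1-s_\alpha).
\]
These operators commute, so $q(T)$ is defined for $q\in\cO(\h)=\operatorname{Sym}\h$. We use three standard properties (see \cite{DJO,EG}).
\begin{itemize}
\item Multiplication gives $\cO(\h^\reg)\otimes\CC[T]\otimes\CC W\cong D(\h^\reg)\rtimes W$.
\item For invariant $q$, the operator $q(T)$ acts on invariant functions as $\Delta^{-1}q(\partial)\Delta$.
\item The pairing $(q,f)\mapsto(q(T)f)(0)$ on polynomials is nondegenerate.
\end{itemize}

Let $U\subset\h^\reg$ be a small ball around $x_0$. For a finite-dimensional $\cO(\h)\rtimes W$-module $E$, put
\[
\Sol(E):=\Hom_{\cO(\h)\rtimes W}\bigl(E,\cO^{\mathrm{an}}(WU)\bigr),
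\]
where $q$ acts on functions by $q(T)$. By the first property, inducing $E$ to $D(\h^\reg)\rtimes W$ gives a flat connection on $\cO(\h^\reg)\otimes E$, and $\Sol(E)$ is its space of solutions on $U$. So $\Sol$ is exact and preserves dimension. It varies holomorphically in flat families, and it carries a monodromy action of $\pi_1(\h^\reg/W)$.

If $E=\cO(\h)/J$, evaluation at $1$ identifies $\Sol(E)$ with the functions on $U$ whose $W$-invariant extension is killed by $q(T)$ for all $q\in J$. These conditions are differential equations on $U$ with rational coefficients.

\subsection{The limit}
Choose $\xi\in\h$ with centralizer $L$. Let $R:=\cO(\h)/\gr I(W\xi)$, a graded algebra of dimension $|W/W_L|$. Since $P$ is normal,
\begin{equation}\label{cone}
\gr I(G\xi)=I(\overline{\bbO}_P).
\end{equation}
Indeed, the left side is contained in the right, and both quotients are isomorphic to $\cO(G/L)$ as $G$-modules, with finite multiplicities \cite{BK}. In particular, $R$ is a quotient of $\cO(\overline{\bbO}_P\cap\h)$, and the two agree if $\kappa_P=0$.

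\begin{lemma}\label{limit}
$\Delta\cdot\Sol(R)$ is a submodule of $\cH_{\overline{\bbO}_P}$ isomorphic to $\Ind_{W_L}^W\sgn$.
\end{lemma}

\begin{proof}
Let $K\subset G$ be a maximal compact subgroup, and put $\Phi(x)=\int_Ke^{\langle k\xi,x\rangle}dk$. This is an entire invariant function on $\g$, killed by $I(G\xi)(\partial)$. Let $\Delta_L$ be the product of the positive roots of $L$. Harish-Chandra's formula \cite{HC} gives, for a constant $c\ne0$,
\[
\Phi|_\h=c\sum_{w\in W/W_L}\phi_w,\qquad\phi_w(x)=\frac{\Delta_L(w^{-1}x)}{\Delta(w^{-1}x)}\,e^{\langle w\xi,x\rangle}.
\]

We claim that $\Phi|_\h\in\Sol(\cO(W\xi))$. For invariant $q$ we have $q(T)\Phi=q(\xi)\Phi$, by the second property above. Now let $q\in I(W\xi)$ and $p\in\cO(\h)$. The number $((pq)(T)\Phi)(0)$ does not change when $pq$ is averaged over $W$, and the average vanishes at $\xi$. So this number is zero for all $p$. By nondegeneracy, $q(T)\Phi=0$, as claimed.

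Next, consider the condition $I(G\xi)(\partial)u=0$ on an invariant germ $u$ at $x_0$. As the ideal is $G$-stable, it may be tested on $\h$. There it becomes a system of differential equations for $u|_\h$ with rational coefficients, namely the radial parts.

Distinct exponentials are linearly independent over the rational functions. Hence each $\phi_w$ separately satisfies both this system and the Dunkl system. By dimension, the $\phi_w$ form a basis of $\Sol(\cO(W\xi))$. So every element of $\Sol(\cO(W\xi))$ extends to an invariant germ killed by $I(G\xi)(\partial)$, and the monodromy is the permutation representation $\Ind_{W_L}^W1$. The same holds for $t\xi$, $t\ne0$.

The Rees construction gives a flat family over $\CC[t]$ with fibers $\cO(Wt\xi)$ for $t\neq0$ and $R$ for $t=0$. Thus any $f_0\in\Sol(R)$ extends to a holomorphic family $f_t\in\Sol(\cO(Wt\xi))$. Let $Q\in I(\overline{\bbO}_P)$ be homogeneous. By \eqref{cone}, $Q=Q_0$ for a polynomial family $Q_t\in I(Gt\xi)$. The operator $Q_t(\partial)$ kills the invariant extension of $f_t$ for $t\ne0$, and hence for $t=0$. By Theorem \ref{hk}, $\Delta f_0\in\cH_{\overline{\bbO}_P}$.

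In particular, the monodromy of $\Sol(R)$ factors through $W$. By continuity, its character is that of $\Ind_{W_L}^W1$. Multiplication by $\Delta$ twists this by $\sgn$.
\end{proof}

By Borho and MacPherson \cite{BM}, the multiplicity of $\cM_\chi$ in $\rho_{P*}\Omega$ is that of $V_\chi$ in $\Ind_{W_L}^W\sgn$. Let $k_\chi$ be the multiplicity of $V_\chi$ in $\cH_{\overline{\bbO}_P}/\Delta\Sol(R)$. Parts (i) and (iii) of Theorem \ref{zthm} give the decomposition of $M(\overline{\bbO}_P)$ and the inequality. The remaining assertions follow by restricting to $S_e$, applying base change to $\rho_P$, and pushing forward to a point. \qed

\section{Proofs of Theorem \ref{grthm} and Proposition \ref{spprop}}
\subsection{Proof of Theorem \ref{grthm}}
The use of integral Dunkl parameters to shift degrees goes back to Opdam's work on fake degrees \cite{Op}. Let $\g=\mathfrak{sl}_n$ and $\overline{\bbO}_P=\overline{\bbO}_\lambda$. Since $\kappa_P=0$, \S\ref{parsec} gives $\cH_{\overline{\bbO}_\lambda}=\Delta\Sol(R)$ with $R=\cO(\overline{\bbO}_\lambda\cap\h)$. By \cite{DP,GP},
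\begin{equation}\label{gp}
\sum_dq^d\,[R_d:V_\nu]=q^{n(\lambda^t)}K_{\nu\lambda^t}(q^{-1}).
\end{equation}
Filter $R$ by the ideals $R_{\ge d}$. Then $\Sol(R)$ has a filtration with subquotients $\Sol(R_d)$, where $\h$ acts on $R_d$ by zero. We compute the Euler operator and the monodromy on these subquotients.

For graded $E$, define an operator $\theta$ on $\Sol(E)$ by $(\theta F)(v)=(\Eu+\deg v)F(v)$. It is functorial and commutes with the monodromy. On $\Sol(R)$ it is the Euler operator acting on $F(1)$. Now let $E=V_\nu$, placed in degree $d$. Then all $T_y$ kill $F(v)$. In dual bases we have
\[
\sum_ix_iT_{y_i}=\Eu+\sum_{\alpha>0}(1-s_\alpha),
\]
and $\sum_{\alpha>0}s_\alpha$ acts on $V_\nu$ by $n(\nu^t)-n(\nu)$. Therefore $\theta$ acts on $\Sol(V_\nu)$ by the scalar $d+n(\nu^t)-n(\nu)-\deg\Delta$.

The monodromy of $\Sol(V_\nu)$ is $V_\nu$. To see this, multiply the sum in $T_y$ by a parameter $k$. The traces of the monodromy are entire functions of $k$, and the monodromy factors through the Hecke algebra with parameter $e^{-2\pi ik}$ \cite{GGOR}. At $k=0$ it is $V_\nu$, so for small $k$ it is the Specht module deforming $V_\nu$. The traces on a Specht module are Laurent polynomials in the Hecke parameter. Hence the traces are periodic in $k$, and agree at $k=0$ and $k=1$.

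So each copy of $V_\nu$ in $R_d$ gives a copy of $V_{\nu^t}$ in $\cH_{\overline{\bbO}_\lambda}$, in degree $d+n(\nu^t)-n(\nu)$. For $e$ of type $\mu$, we have $\Irrep_e(W)=\{V_\mu\}$ and $\dim\rho_B^{-1}(e)=n(\mu)$. Take $\nu=\mu^t$. By Theorem \ref{zthm}(ii), each copy of $V_{\mu^t}$ in $R_d$ contributes one dimension to $\HP_0(X_{\lambda\mu})$, in Kazhdan degree $2(d-n(\mu^t))$. Now \eqref{gp} gives the first equality. The second is Lusztig's theorem \cite{Lu}. \qed

\subsection{Proof of Proposition \ref{spprop}}
The orbit $\bbO_P$ has type $(3,3)$ and dimension $14$. It is even with Jacobson--Morozov parabolic $P$, so $\rho_P$ is birational. Its closure is normal by \cite{KP2}. We have $|W/W_L|=12$.

The equations $x^3=0$ and $\operatorname{tr}x^2=0$ show that $\cO(\overline{\bbO}_P\cap\h)$ is a quotient of
\[
\CC[x_1,x_2,x_3]/(x_1^3,\,x_2^3,\,x_3^3,\,x_1^2+x_2^2+x_3^2).
\]
This ring has Hilbert series $1+3q+5q^2+4q^3$, so its dimension is $13$. Hence $\kappa_P\le1$.

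Write $e=\omega(v,-)v$ with $v\in\CC^6$. Its orbit has dimension $6$, so $\dim X_{P,e}=8$. The fiber $\rho_P^{-1}(e)$ consists of the isotropic planes $E$ with $eE=0$ and $eE^\perp\subseteq E$. These are the planes with $v\in E\subset v^\perp$. So the fiber is $\mathbb P^3$, and its $H^8$ is zero.

On the other hand, $\{e\}$ is a leaf of $X_{P,e}$, so evaluation at $e$ is a nonzero Poisson trace. By Theorem \ref{parthm}, $k_\chi>0$ for some $\chi\in\Irrep_e(W)$. Since $\kappa_P\le1$, we get $\kappa_P=k_\chi=1$, and all other multiplicities vanish. Evaluation at $e$ is invariant, so $\psi_\chi$ is trivial and $\HP_0(X_{P,e})=\CC$. \qed

\section{Proof of Theorem \ref{fixthm}}
The idea is to count twisted traces in two ways. The upper bound below is a classical analogue of the bound on twisted traces in \cite{KMP}. It is also close to the bounds for finite quotient singularities in \cite{EGPRS}.

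Let the bracket have degree $-d$, and put $N=|Y^\bS|$. Let $\cY\to\cX\to\operatorname{Spec}\CC[s]$ be the twistor deformation (see \cite[\S2]{BPW}). It is conical, $\cY$ is smooth and symplectic over the base, and $\cX$ is affine and flat. Moreover $\cY_s=\cX_s$ for $s\neq0$. The action of $\bS$ extends to it, with a moment map $\varphi\in\cO(\cX)$ of degree $d$. The locus $\cY^\bS$ is smooth over the base and contracts to $Y^\bS$, so it is a disjoint union of $N$ sections.

Embed $\cX$ in $V\times\operatorname{Spec}\CC[s]$. The definition in \S\ref{recall}, applied over $\CC[s]$, gives a right $D(V)[s]$-module $\cM$ with $\cM/s\cM=M(X)$. Let $\overline\cM$ be its quotient by the $s$-torsion, and let $M_0=\overline\cM/s\overline\cM$.

\smallskip\noindent\emph{Step 1: splitting.}
Proudfoot and Schedler prove that $M_0\cong\rho_*\Omega_Y$ \cite[\S\S2--3]{PS}. In the proof of \cite[Theorem 4.1]{PS}, they show that (a) fails along any maximal leaf in the support of $\ker(M(X)\to M_0)$. By our hypothesis, this kernel is therefore $\delta_0^{\oplus k}$ for some $k$. The group $\Ext^1(\rho_*\Omega_Y,\delta_0)$ is dual to $H^{\dim X-1}(\rho^{-1}(0))$, which vanishes by \cite[2.12]{Ka}. So
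\begin{equation}\label{split}
M(X)\cong M_0\oplus\delta_0^{\oplus k}.
\end{equation}

\noindent\emph{Step 2: the upper bound.}
Lift $\varphi$ to $\cO(V)[s]$. Let $\Gamma$ be the right exact functor $-\otimes_{D(V)[s]}\cO(V)[s]e^\varphi$. Then $\Gamma(\delta_0)=\CC$, and $\Gamma(\cM)$ is the specialization at $z=1$ of the $\CC[s,z]$-module
\[
\mathcal T:=\cO(\cX)[z]\big/\operatorname{span}_{\CC[z]}\bigl\{z\{f,g\}+g\{f,\varphi\}:f,g\in\cO(\cX)\bigr\}.
\]
This module is graded, with $\deg z=d$. The functions $\{f,\varphi\}$ span the nonzero weight spaces of $\bS$. So the fiber of $\mathcal T$ at $s=z=0$ is $\cO(X^\bS)$. This ring is finite-dimensional, since every fixed point of $X$ lifts to a fixed point of $Y$. By the graded Nakayama lemma, $\mathcal T$ is generated by $\dim\cO(X^\bS)$ elements. In particular,
\begin{equation}\label{upper}
\dim\Gamma(M(X))\le\dim\cO(X^\bS).
\end{equation}

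\noindent\emph{Step 3: the lower bound.}
Fix $s_0\ne0$. The variety $\cX_{s_0}$ is smooth, affine and symplectic. Multiplication by the Liouville form identifies $\mathcal T|_{s=s_0}$ with the top cohomology of the complex
\[
\bigl(\Omega^\bullet(\cX_{s_0})[z],\ z\,d_{\mathrm{dR}}+d\varphi\wedge\bigr).
\]
The critical scheme of $\varphi$ is $\cX_{s_0}^\bS$, which consists of $N$ reduced points. So modulo $z$ we get a Koszul complex whose cohomology is $\CC^N$, in top degree only. By the long exact sequence, $z$ acts injectively on $\mathcal T|_{s=s_0}$, with cokernel $\CC^N$. This finitely generated $\CC[z]$-module therefore has rank $N$, and its fiber at $z=1$ has dimension at least $N$.

Thus $\Gamma(\cM)$ is a finitely generated $\CC[s]$-module of rank at least $N$. The same holds for its quotient $\Gamma(\overline\cM)$, since the two agree after inverting $s$. Taking the fiber at $s=0$ gives $\dim\Gamma(M_0)\ge N$. Together with \eqref{split} and \eqref{upper}, this yields $N+k\le\dim\cO(X^\bS)$. \qed

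\section{Proofs of Theorem \ref{affthm} and Corollary \ref{cyccor}}\label{affsec}
\subsection{Induction over slices}
The following form of Moser's argument lets us compare slices without tracking their Poisson structures.

\begin{lemma}\label{moser}
Let $(C,0)$ be a normal analytic germ on which every vector field vanishes at $0$. Any two exact symplectic forms $\omega_0,\omega_1$ on $C^\reg$ are related by an automorphism of the germ.
\end{lemma}

\begin{proof}
Put $\omega_t=(1-t)\omega_0+t\omega_1$, and let $\dim C=2m$. By normality, $\omega_t^m/\omega_0^m$ extends to a function on $C$. Its value at $0$ is a polynomial in $t$ which is nonzero at $t=0$ and $t=1$. Choose a path in $\CC$ from $0$ to $1$ avoiding its roots. After shrinking $C$, the form $\omega_t$ is symplectic along this path.

Write $\omega_1-\omega_0=d\alpha$, and define $v_t$ by $\iota_{v_t}\omega_t=-\alpha$. By normality $v_t$ extends to $C$, and so it vanishes at $0$. Its flow along the path is therefore defined near $0$, and it pulls $\omega_1$ back to $\omega_0$.
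\end{proof}

\begin{proposition}\label{class}
Let $\mathcal C$ be a class of conical symplectic resolutions whose vertices are leaves. Suppose that each member $Y\to X$ satisfies:

(1) there is an action of $\bS$ as in Theorem \ref{fixthm} with $\dim\cO(X^\bS)\le|Y^\bS|$;

(2) near each $y\neq0$, the map $Y\to X$ is analytically isomorphic to the product of a smooth germ and the germs at the vertex of some members of $\mathcal C$.

Then Conjecture \ref{conj} holds for every member of $\mathcal C$.
\end{proposition}

\begin{proof}
We use induction on $\dim X$. Let $y\ne0$, and write $(X,y)\cong(C,0)\times D$ as in (2), with $D$ smooth. The leaves of a symplectic singularity are the strata defined by its iterated singular loci \cite[Theorem 2.3]{Ka}, and vector fields preserve these strata. So every vector field on $C$ vanishes at $0$, and the leaf through $y$ is $\{0\}\times D$. This leaf has positive dimension, so $\dim C<\dim X$.

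A transversal slice to the leaf projects isomorphically onto $C$. This gives $C^\reg$ a second symplectic form. Both forms are exact, because the forms on $X$ and on $C$ have positive weight. By Lemma \ref{moser}, the slice is isomorphic to $C$ as a Poisson germ. By induction and the K\"unneth formula, $X$ satisfies (a) at $y$. Now Theorem \ref{fixthm} and (1) give $k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{affthm}}
Let $X=\Gr^{\bar\lambda}_\mu$. Let $Y$ be its preimage in the convolution variety $\overline{\Gr}{}^{\lambda_1}\tilde\times\cdots\tilde\times\overline{\Gr}{}^{\lambda_r}$. Loop rotation makes $X$ conical, and its leaves are the $X\cap\Gr^\nu$ for dominant $\nu$ with $\mu\le\nu\le\lambda$ \cite[\S2]{KWWY}. By \cite[Theorem 2.9]{KWWY}, the following are equivalent:
\begin{itemize}
\item $X$ has a symplectic resolution;
\item $Y$ is smooth, in which case it is such a resolution;
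\item whenever $\mu=\nu_1+\dots+\nu_r$ with $\nu_i$ a weight of $V(\lambda_i)$, every $\nu_i$ lies in $W\lambda_i$.
\end{itemize}
We verify (1) and (2) of Proposition \ref{class} for the class of these resolutions.

Let $y\in X\cap\Gr^\nu$. By $G[t]$-equivariance, the convolution map is, near $y$, the product of $\Gr^\nu$ and the convolution map over $\Gr^{\bar\lambda}_\nu$. The slice $X$ is cut out by equations whose differentials are independent along $\Gr^\nu$. So $Y\to X$ is, near $y$, the product of a smooth germ and the convolution map over $\Gr^{\bar\lambda}_\nu$. The source of the latter is smooth because $Y$ is. This proves (2).

For (1), let $T\subset G$ be the maximal torus. Choose $\bS\subset T$ generic, so that $X^\bS=X^T$ and $Y^\bS=Y^T$. Then $|Y^\bS|$ is the number $N$ of decompositions $\mu=\nu_1+\dots+\nu_r$ as above. Hikita's conjecture for these slices is proved in \cite{KTWWY}. The inequality we need follows quickly from Zhu's work \cite{Zh}, as we now recall.

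Let $\cL$ be the level one line bundle on $\Gr$. One has $\Gr^T=\Gr_T$. Since $G$ is simply laced, restriction $H^0(\Gr,\cL)\to H^0(\Gr_T,\cL)$ is an isomorphism on each component of $\Gr$. This is the Frenkel--Kac theorem in the form given in \cite{Zh}. A section of $\cL$ on the finite scheme $(\overline{\Gr}{}^\lambda)^T$ extends to $\Gr_T$, and hence to $\Gr$. Therefore
\[
H^0(\overline{\Gr}{}^\lambda,\cL)\longrightarrow H^0\bigl((\overline{\Gr}{}^\lambda)^T,\cL\bigr)
\]
is surjective. The torus acts on the sections supported at $t^\nu$ by the single weight attached to $\nu$ by the invariant form. So $\dim\cO(X^T)$ is at most the multiplicity of the weight $\mu$ in the Demazure module $D(\lambda)=H^0(\overline{\Gr}{}^\lambda,\cL)^*$.

As a $\g$-module, $D(\lambda)\cong\bigotimes_iD(\lambda_i)$, by the theorem of Fourier and Littelmann \cite[Theorem 1.2.2]{Zh}. The weights of $D(\lambda_i)$ are weights of $V(\lambda_i)$, and those in $W\lambda_i$ have multiplicity one. By the third condition above, the multiplicity of $\mu$ in $D(\lambda)$ is therefore $N$. This proves (1), and so Conjecture \ref{conj} holds.

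Finally, since $Y$ is smooth, $\rho_*\Omega_Y$ is the restriction to $X$ of the convolution of the intersection cohomology modules of the $\overline{\Gr}{}^{\lambda_i}$. By the geometric Satake equivalence, the multiplicity of $\delta_0$ in it is that of $V(\mu)$ in $\bigotimes_iV(\lambda_i)$. \qed

\subsection{Proof of Corollary \ref{cyccor}}
The theorem of \cite{OAI} concerns any framed quiver gauge theory, with a flavor torus $F$ and a stability character $\theta$ whose semistable locus is stable with free gauge action. It states that the coordinate ring of the $\theta$-fixed subscheme of the flavor-deformed Coulomb branch is isomorphic, over $H_F^*(\mathrm{pt})$, to the $F$-equivariant cohomology of the Nakajima variety. The latter is a finite free $H^*_F(\mathrm{pt})$-module. So the fixed subscheme is finite and flat over the base.

For the Coulomb branches $X$ in the corollary, we use two results of \cite{NT}. First, the flavor deformation has a simultaneous conical symplectic resolution, with central fiber $Y\to X$, which is an isomorphism on generic fibers. Second, at each point, $Y\to X$ is the product of a smooth germ, a resolution of the same kind, and centered Gieseker resolutions. Here an Uhlenbeck space is itself such a Coulomb branch, and is the product of $\CC^2$ and its centered part.

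Let $\bS$ act through a generic $\theta$. The fixed locus in the simultaneous resolution is smooth over the base and has finite generic fiber. Hence $Y^\bS$ is finite, of the same cardinality as that fiber. Flatness then gives $\dim\cO(X^\bS)=|Y^\bS|$. Splitting off a symplectic vector space from $X$ changes neither side, so we may assume that the vertex is a leaf. Proposition \ref{class} now applies. \qed

\section{Proof of Corollary \ref{qcor}}
We follow the argument of \cite{ES2}. The deformations and quantizations of $X$ are the fibers of a graded algebra $\mathcal A$ which is flat over $\cO(H^2(Y,\CC))[\hbar]$ \cite[\S3]{BPW}. Put $\mathcal Q=\mathcal A/\hbar^{-1}[\mathcal A,\mathcal A]$. Its fiber at $(\eta,0)$ is $\HP_0(X_\eta)$, and its fiber at $(\eta,1)$ is $\HH_0(A_\eta)$. By Theorem \ref{parthm} or \ref{affthm}, its fiber at the origin has dimension $b$. So $\mathcal Q$ is generated by $b$ homogeneous elements.

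For generic $\eta$, the variety $X_\eta$ is smooth, symplectic and diffeomorphic to $Y$. By \cite{Br,NeTs}, the continuous traces on its formal quantization form a space of dimension $b$ over $\CC(\!(\hbar)\!)$. These traces restrict to linearly independent functionals on $\mathcal Q|_\eta$. So $\mathcal Q|_\eta$ has rank at least $b$ over $\CC[\hbar]$. Hence $\mathcal Q$ has rank at least $b$, and being generated by $b$ elements, it is free of rank $b$.

This gives both dimensions. It also shows that the canonical surjection $\HP_0(X)\to\gr\HH_0(A_\eta)$ is bijective. The last assertion follows from the linear independence of irreducible characters. \qed

\end{document}
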